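# A short lattice proof of global existence for the crystal surface equation with evaporation and deposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao, Liu, Lu and Marzuola proved that $u_t=-u(u_{xxxx}-u_{xx})$ has global weak solutions on the circle that are positive almost everywhere and satisfy two dissipation inequalities. We give a short, self-contained proof of their full theorem that uses no parabolic or elliptic theory. Replacing derivatives by difference quotients gives an ordinary differential equation whose solutions are automatically positive and satisfy the three basic identities of the equation exactly. One weak limit then gives both the equation and the dissipation term. We also show that the resulting solution converges exponentially to the geometric mean of the initial datum.

## 1. The theorem

Let $\mathbb T=\mathbb R/\mathbb Z$, and let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ be the norm and inner product of $L^2(\mathbb T)$. Put
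$$
A=\partial_x^4-\partial_x^2,\qquad F(f)=\int_{\mathbb T}f,\qquad E(f)=\|f''\|^2+\|f'\|^2,
$$
with $E(f)=\infty$ if $f\notin H^2(\mathbb T)$.

In the model of [GLLM], the height $z$ of a crystal surface obeys $z_t=(e^{-z_{xx}})_{xx}+1-e^{-z_{xx}}$. For $u=e^{-z_{xx}}$ this becomes
$$
u_t=-u\,Au. \tag{1}
$$
Write $Q_T=(0,T)\times\mathbb T$ and $P_T=\{(t,x)\in Q_T: u(t,x)>0\}$. The set $P_T$ is open when $u$ is continuous.

**Theorem 1.** *Let $u_0\in H^2(\mathbb T)$ be nonnegative, with $m_0:=\int_{\mathbb T}\ln u_0$ finite. There is a continuous function $u\ge0$ on $[0,\infty)\times\mathbb T$, with $u(0)=u_0$, such that the following hold for every $T>0$.*

**(a)** *$u\in L^\infty(0,T;H^2(\mathbb T))\cap C([0,T];H^1(\mathbb T))$ and $u_t\in L^2(Q_T)$.*

**(b)** *On $P_T$ the distribution $Au$ is an $L^2_{\rm loc}$ function, $uAu\in L^2(P_T)$, and*
$$
\iint_{Q_T}\phi\,u_t+\iint_{P_T}\phi\,uAu=0\qquad\text{for all }\phi\in C^\infty([0,T]\times\mathbb T).
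$$

**(c)** $\displaystyle E(u(T))+2\iint_{P_T}u\,(Au)^2\le E(u_0)$.

**(d)** $\displaystyle F(u(T))+\int_0^TE(u(t))\,dt\le F(u_0)$.

**(e)** *$\displaystyle\int_{\mathbb T}\ln u(T)\ge m_0$. In particular, $u>0$ almost everywhere in $(0,\infty)\times\mathbb T$.*

Conditions (a)–(d) are the definition of a weak solution in [GLLM, Definition 1], and (e) implies the positivity asserted there. So Theorem 1 contains their main result, [GLLM, Theorem 1].

The hypothesis is written there as $m_0<+\infty$. Since $u_0$ is bounded, the real restriction is $m_0>-\infty$, and this is what their proof uses. Without it the statement fails for $u_0=0$.

## 2. Previous work and what is new

**Known results.** The only earlier proof of the theorem that I know is the one in [GLLM]. It follows the regularization method of Bernis and Friedman [BF], as adapted to a related crystal model by Gao, Liu and J. Lu [GLL17]. The coefficient $u$ in (1) is replaced by $u^{1+\alpha}/(u^\alpha+\varepsilon^\alpha)$, and $\varepsilon$ is sent to zero.

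Three other methods have been used for neighbouring problems.

- Liu and Xu [LX16, LX17] discretize time and solve a regularized nonlinear elliptic system at each step. Price and Xu [PX] use this method, with the Leray–Schauder theorem, to obtain strong solutions of the present height equation in dimensions two and three under size restrictions on the data.
- Gao, Liu and X. Y. Lu [GLL19] treat the equation without evaporation by the theory of gradient flows in metric spaces, applied to a functional of measures.
- Wiener algebra estimates give existence and decay for small data [GM], [LS], [GLLM, Appendix].

**What is new.** The contribution is the proof in Section 3, which removes the technical steps of the earlier argument.

| Task | Proof in [GLLM] | Proof here |
|---|---|---|
| Approximate solutions | A quasilinear fourth-order PDE, with solvability quoted from [BF] | An ODE in $\mathbb R^N$ |
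| Their positivity | Assumed, then verified with a singular entropy and a pointwise lemma near a minimum | They are exponentials |
| A priori identities | Perturbed by the regularization | Exact |
| Compactness | Aubin–Lions | Arzelà–Ascoli |
| Limit in the equation | Sublevel-set estimate, splitting at a level $\delta$, and a double limit | A uniform limit times a weak limit |
| Limit in the dissipation | A second lemma of the same kind | The same weak limit |

Apart from elementary inequalities, the proof uses only Picard's theorem, Arzelà–Ascoli, weak compactness in $L^2$ and Fatou's lemma.

It also gives more than the original statement. Positivity holds almost everywhere on *every* time slice. In Section 4 we identify the long-time limit of our solution, a constant that is left undetermined in [GLLM].

**Sources of the ideas.** The three identities are the formal observations of [GLLM]. Identifying the highest derivative only where $u>0$ goes back to [BF].

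Up to constants and a change of variable, our ODE is the discrete model in [GLLM, Section 2]. It is attributed there to Smereka and used only in the formal derivation of the PDE. Similar ODEs for step trains were studied by Al Hajj Shehadeh, Kohn and Weare [AKW]. Spatial discretizations that preserve an energy and an entropy are well known for the thin film equation, from the work of Zhornitskaya and Bertozzi [ZB] and of Grün and Rumpf [GR].

## 3. Proof of Theorem 1

Write $F_0=F(u_0)$ and $E_0=E(u_0)$.

### Difference quotients

Let $h=1/N$, with $N$ a positive integer. Let $V_h\cong\mathbb R^N$ be the space of functions on $\mathbb T$ that are constant on each cell $[jh,(j+1)h)$. For $f\in L^2(\mathbb T)$, let $\Pi f\in V_h$ be its cell averages, and put
$$
Sf(x)=\frac1h\int_x^{x+h}f,\qquad Df(x)=(Sf)'(x)=\frac{f(x+h)-f(x)}h .
$$
The averaging operators $\Pi$ and $S$ do not increase the $L^2$ norm. The adjoint of $D$ is $D^*f(x)=(f(x-h)-f(x))/h$. Define
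$$
A_h=(D^*)^2D^2+D^*D,\qquad E_h(f)=\langle A_hf,f\rangle=\|D^2f\|^2+\|Df\|^2 .
$$
The operator $A_h$ is symmetric, maps $V_h$ into itself, and satisfies $A_h1=0$. We use three simple facts.

**(D1)** *If $f\in H^2(\mathbb T)$, then $E_h(\Pi f)\le E(f)$.*

Indeed, $\Pi$ commutes with translation by $h$, so $D^k\Pi f=\Pi D^kf=\Pi S^kf^{(k)}$ for $k=1,2$.

**(D2)** *If $f\in V_h$, then $\max f-\min f\le\|Df\|$ and $|Sf-f|\le\sqrt h\,\|Df\|$.*

Indeed, $Sf=f$ at the points $jh$. Integrate $(Sf)'=Df$ from such a point and apply Cauchy–Schwarz.

**(D3)** *If $f_h\to f$ in $L^2(\mathbb T)$ or in $L^2(Q_T)$ as $h\to0$, then $Df_h\to f_x$, $D^2f_h\to f_{xx}$ and $A_hf_h\to Af$ as distributions. On $\mathbb T$ we also have $E(f)\le\liminf E_h(f_h)$.*

For the first claim, move the difference quotients onto the test function. The second then follows from weak lower semicontinuity of the $L^2$ norm.

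### Step 1. The lattice equation

By Jensen's inequality, $\ln\Pi u_0\ge\Pi\ln u_0$. Hence $\Pi u_0>0$ and $m_h:=\int\ln\Pi u_0\ge m_0$.

By Picard's theorem, the ODE
$$
\dot w=-A_he^{w},\qquad w(0)=\ln\Pi u_0
$$
has a maximal solution in $V_h$. The function $u_h=e^w$ is positive and satisfies
$$
\partial_tu_h=-u_h\,A_hu_h,\qquad u_h(0)=\Pi u_0. \tag{2}
$$
Put $g_h=\sqrt{u_h}\,A_hu_h$. Multiply (2) in turn by $2A_hu_h$, by $1$ and by $1/u_h$, and integrate over $(0,t)\times\mathbb T$. Using the symmetry of $A_h$, (D1) and $A_h1=0$, we get
$$
E_h(u_h(t))+2\int_0^t\|g_h\|^2\,ds=E_h(\Pi u_0)\le E_0, \tag{3}
$$
$$
F(u_h(t))+\int_0^tE_h(u_h)\,ds=F_0, \tag{4}
$$
$$
\int_{\mathbb T}\ln u_h(t)=m_h\ge m_0. \tag{5}
$$

By (4), $\min u_h(t)\le F_0$. So (D2) and (3) give
$$
0<u_h\le M:=F_0+\sqrt{E_0}.
$$
The $N$ values of $w(t)$ are therefore at most $\ln M$, and by (5) their sum is constant. Thus $w$ stays in a bounded subset of $V_h$, and the solution exists for all $t\ge0$.

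### Step 2. Compactness

Since $\partial_tu_h=-\sqrt{u_h}\,g_h$, (3) gives $\int_0^\infty\|\partial_tu_h\|^2dt\le ME_0$. Hence the continuous functions $v_h=Su_h$ satisfy
$$
0\le v_h\le M,\qquad\|\partial_xv_h(t)\|^2\le E_0,\qquad\|v_h(t)-v_h(s)\|^2\le ME_0|t-s| .
$$
Let $x,y$ lie in an interval of length $r\le1$. Comparing $v_h(t,x)$ and $v_h(s,y)$ with the averages of $v_h(t)$ and $v_h(s)$ over that interval, we find
$$
|v_h(t,x)-v_h(s,y)|\le2\sqrt{E_0r}+\sqrt{ME_0|t-s|/r}.
$$
So the family $(v_h)$ is equicontinuous. Also $|u_h-v_h|\le\sqrt{hE_0}$ by (D2), and $(g_h)$ is bounded in $L^2(Q_\infty)$ by (3).

By Arzelà–Ascoli and weak compactness, there is a sequence $h\to0$ along which
$$
u_h\to u\ \text{ locally uniformly on }[0,\infty)\times\mathbb T,\qquad g_h\rightharpoonup g\ \text{ in }L^2(Q_\infty).
$$
The limit $u$ is continuous, $0\le u\le M$, and $u(0)=\lim\Pi u_0=u_0$.

### Step 3. The limit

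Fix $T>0$. By (2) and the definition of $g_h$,
$$
\partial_tu_h=-\sqrt{u_h}\;g_h,\qquad A_hu_h=\frac{g_h}{\sqrt{u_h}} .
$$
The left sides converge as distributions to $u_t$ and, by (D3), to $Au$. On the right, $g_h$ converges weakly, $\sqrt{u_h}$ converges uniformly on $Q_T$, and $1/\sqrt{u_h}$ converges uniformly on compact subsets of $P_T$. Therefore
$$
u_t=-\sqrt u\;g\ \text{ on }Q_T,\qquad Au=\frac g{\sqrt u}\ \text{ on }P_T. \tag{6}
$$
All the assertions now follow.

**(b)** By (6), $u_t\in L^2(Q_T)$ and $Au\in L^2_{\rm loc}(P_T)$. Moreover, $u_t=-uAu$ a.e. on $P_T$, and $u_t=0$ a.e. on $Q_T\setminus P_T$. This proves (b).

**(c)** By (6), $u(Au)^2=g^2$ on $P_T$. Take the lower limit in (3) at $t=T$, using (D3) and $\iint_{Q_T}g^2\le\liminf\iint_{Q_T}g_h^2$.

**(d)** Take the lower limit in (4) at $t=T$, using (D3) at each time and Fatou's lemma.

**(e)** Fatou's lemma for the nonnegative functions $\ln(M/u_h(t))$, together with (5), gives
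$$
\int_{\mathbb T}\ln u(t)\ge\limsup m_h\ge m_0\qquad\text{for every }t\ge0. \tag{7}
$$
So each $u(t)$ is positive a.e., and by Fubini so is $u$.

**(a)** We have already shown that $u_t\in L^2(Q_T)$. Since $0\le u\le M$ and (c) holds at every time, $u(t)$ is bounded in $H^2$. Since $u$ is continuous, the inequality $\|f'\|^2\le\|f\|\,\|f''\|$ with $f=u(t)-u(s)$ shows that $u\in C([0,T];H^1)$. $\qquad\blacksquare$

## 4. The long-time limit

Theorem 2 of [GLLM] states that the solutions constructed there converge in $H^2$ to some constant. The remark after it explains why the constant is not identified: $\int\ln u$ might fail to be conserved once $u$ touches zero. On the lattice the conservation law (5) is exact, and this determines the constant for our solution.

**Theorem 2.** *Let $u$ be the solution constructed above. Put $c=e^{m_0}$ and $t_0=4F_0/c^2$. For $t\ge t_0$ we have $u(t)\ge c/2$ and*
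$$
\max\big\{\|u(t)-c\|_{L^\infty}^2,\ E(u(t))\big\}\le E_0\,e^{-c(t-t_0)} .
$$
*In particular, $u(t)\to\exp\int_{\mathbb T}\ln u_0$ exponentially in $H^2(\mathbb T)$.*

*Proof.* Put $c_h=e^{m_h}\ge c$ and $y_h(t)=E_h(u_h(t))$. By (7) at $t=0$, we have $c_h\to c$. By (5), $c_h$ lies between the minimum and the maximum of $u_h(t)$. So (D2) gives
$$
\|u_h(t)-c_h\|_{L^\infty}^2\le y_h(t). \tag{8}
$$

By (3), $y_h$ is nonincreasing, so (4) gives $t\,y_h(t)\le F_0$. With (8), this shows that $u_h(t)\ge c/2$ for $t\ge t_0$.

By (8) again,
$$
y_h=\langle A_hu_h,\,u_h-c_h\rangle\le\|A_hu_h\|\sqrt{y_h},
$$
so $y_h\le\|A_hu_h\|^2$. For $t\ge t_0$ it follows that
$$
y_h'=-2\|g_h\|^2\le-c\,\|A_hu_h\|^2\le-c\,y_h .
$$
Hence $y_h(t)\le E_0e^{-c(t-t_0)}$. Let $h\to0$, using (8) and (D3). $\qquad\blacksquare$

Theorem 2 concerns the solutions obtained as lattice limits. As in [GLLM], no uniqueness in the class (a)–(d) is claimed.
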